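\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\newcommand{\It}{\int_{t_1}^{t_2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Mass thresholds for pattern formation]{Mass thresholds for pattern formation in a quasilinear chemotaxis model with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a chemotaxis model with diffusion rate $\phi$ and motility $\gamma$, all weak solutions are shown to converge to a constant when $f=\phi\gamma$ is non-decreasing, with no further assumption. When $f$ is not monotone, the relevant condition on the mean density $M$ is $(f(s)-f(M))(s-M)\ge0$ for all $s>0$. For unbounded $\phi$ and in dimension $n\ge2$, it holds if and only if no domain carries a stationary pattern with mean $M$. It implies convergence of all weak solutions when $\phi(s)=s^m$, $m\le1$, and $\gamma$ is non-increasing. For the motilities of Choi \& Kim the same is true when $m>1$, except possibly for a bounded interval of masses. The proof rests on a new family of Liapunov functionals.
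\end{abstract}
\maketitle

\section{Introduction}

We study the long term behaviour of non-negative solutions to the Keller--Segel system with local sensing
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(\phi(u)\gamma(v)\big),\qquad \partial_t v=\Delta v-v+u &&\text{in }(0,\infty)\times\Omega,\\
&\nabla\big(\phi(u)\gamma(v)\big)\cdot\mathbf n=\nabla v\cdot\mathbf n=0 &&\text{on }(0,\infty)\times\partial\Omega,\\
&(u,v)(0)=(u^{in},v^{in}) &&\text{in }\Omega,
\end{align}
\end{subequations}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge1$. Here $u$ is a density of cells and $v$ the concentration of the signal they produce. The mean value $M>0$ of $u$ is conserved, and we set $f:=\phi\gamma$. The guiding example, due to Choi \& Kim \cite{CK}, is
\begin{equation}\label{ck}
\phi(s)=s^m,\qquad \gamma(s)=a+\frac{b}{(s+s_0)^k},\qquad m,k,b>0,\quad a,s_0\ge0 .
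\end{equation}
Linear instability of the steady state $(M,M)$ requires $M$ to lie in the set of excitable densities $E:=\{s>0:\ f'(s)<0\}$.

Lauren\c cot \& Trescases \cite[Theorem~1.1]{LT} prove convergence to $(M,M)$ for \eqref{ck} when $E=\emptyset$, provided that $v^{in}$ is continuous and either $\inf v^{in}>0$, or $s_0>0$ and $m\ge k/2$. Earlier results for $m=1$, which also need $f$ to be monotone, are in \cite{AY,DLTW}. Two problems are left open in \cite{LT}: to remove the additional conditions when $E=\emptyset$, and to prove convergence when $E\ne\emptyset$ and $M\notin E$. We solve the first. For the second, we show that $M\notin E$ is not sufficient and must be replaced by
\begin{equation}\label{H}
\big(f(s)-f(M)\big)(s-M)\ge0\quad\text{for all }s>0. \tag{H$_M$}
\end{equation}

For \eqref{ck} this condition is explicit, see Section~\ref{sec.app}. If $E=\emptyset$, it holds for all $M$. If $E\neq\emptyset$ and $as_0=0$, it holds for no $M$. If $E\ne\emptyset$ and $as_0>0$, then $E=(s_-,s_+)$ with $0<s_-<s_+<\infty$, and \eqref{H} holds exactly when $M\notin(M_-,M_+)$, where $M_-<s_-$ and $M_+>s_+$ are defined by
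\[
f(M_-)=f(s_+),\qquad f(M_+)=f(s_-).
\]
In this last case we also set
\begin{equation}\label{c}
c:=\sup_{s\in E}\frac{s^2|f'(s)|}{f(s)+s|f'(s)|}\in(0,s_+).
\end{equation}

\begin{theorem}\label{thm0}
Let $\phi$ and $\gamma$ be given by \eqref{ck} and let $M>0$.

\emph{(a)} Assume one of the following:
\begin{itemize}
\item[(i)] $E=\emptyset$;
\item[(ii)] $E\ne\emptyset$, $as_0>0$, and $M\le M_-$;
\item[(iii)] $E\ne\emptyset$, $as_0>0$, $M\ge M_+$, and, if $m>1$, $f(M)\ge\gamma(0)c^m$.
\end{itemize}
Then, in any $\Omega$, every weak solution to \eqref{ks} with mean $M$ (Definition~\ref{def}) satisfies
\begin{equation}\label{cv0}
\lim_{t\to\infty}\Big[\|u(t)-M\|_{(H^1)'}+\|v(t)-M\|_q+\int_t^{t+1}\|u(\sigma)-M\|_p^p\dd\sigma\Big]=0,
\end{equation}
where $k_*:=0$ if $a>0$, $k_*:=k$ if $a=0$, and
\[
q:=\max\{2,m+1-k_*\},\qquad p:=\frac{q(m+1)}{q+k_*}.
\]

\emph{(b)} If \eqref{H} fails and $n\ge2$, there is a smooth bounded domain of $\mathbb R^n$ in which \eqref{ks} has a positive non-constant steady state with mean $M$.
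\end{theorem}

For $m\le1$ and $n\ge2$, Theorem~\ref{thm0} determines exactly the masses for which convergence holds in all domains. For $m>1$, it does so apart from those $M\ge M_+$ with $f(M)<\gamma(0)c^m$. These form a bounded, possibly empty, interval, which we are unable to treat. Even for $E=\emptyset$, \eqref{cv0} is stronger than the conclusion of \cite{LT}, where $q<\max\{2,m+1-k\}$, $p<2$, $p\le2(m+1)/(k+2)$, and $u$ converges only after integration in time. Part~(b) covers the linearly stable masses $M\in(M_-,s_-)\cup(s_+,M_+)$. That patterns can occur outside $E$ is suggested by the phase separation analysis in \cite{CK}; see also \cite{WMF}.

Our Liapunov functionals depend on a number $\tau\in[0,1]$ and a non-decreasing function $g$. Up to harmless terms, particular choices with $\tau=0$ and $\tau=1$ give the functionals of \cite{DLTW} and \cite{LT}, on which we build. The new point is that $g$ need not be tied to $f$, and can be monotone when $f$ is not.

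Section~\ref{sec.mr} states the results for general $\phi$ and $\gamma$. Section~\ref{sec.tie} establishes the Liapunov inequality for every weak solution, and Section~\ref{sec.ltb} deduces convergence. Steady states are studied in Section~\ref{sec.ss}, and Theorem~\ref{thm0} is proved in Section~\ref{sec.app}.

\section{Main results}\label{sec.mr}

From now on we assume only that
\begin{equation}\label{hyp}
\phi\in C([0,\infty))\text{ is increasing},\quad\phi(0)=0,\qquad\gamma\in C((0,\infty)),\quad\gamma>0 .
\end{equation}
Set $V:=H^1(\Omega)$ and $\Psi(s):=\int_1^{\max\{s,1\}}f(r)\dd r$. We use the solution concept of \cite{LT}.

\begin{definition}[weak solution]\label{def}
Let $u^{in}\in L^1(\Omega)\cap V'$ and $v^{in}\in L^2(\Omega)$ be non-negative, with $M:=|\Omega|^{-1}\io u^{in}\dd x>0$. A weak solution to \eqref{ks} is a pair $(u,v)$ of non-negative functions such that, for all $T>0$,
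\begin{align*}
&u\in L^\infty(0,T;L^1(\Omega)\cap V'), && v\in L^\infty(0,T;L^2(\Omega))\cap H^1(0,T;V'),\\
&F:=\phi(u)\gamma(v)\in L^1((0,T)\times\Omega), && \Psi(v)\in L^\infty(0,T;L^1(\Omega)),
\end{align*}
and, for all $\varphi\in C_c^2([0,\infty)\times\overline\Omega)$ with $\nabla\varphi\cdot\mathbf n=0$ on the boundary,
\begin{align*}
\int_0^\infty\!\!\io(u\partial_t\varphi+F\Delta\varphi)\dd x\dd t&=-\io u^{in}\varphi(0)\dd x,\\
\int_0^\infty\!\!\io\big(v(\partial_t\varphi+\Delta\varphi-\varphi)+u\varphi\big)\dd x\dd t&=-\io v^{in}\varphi(0)\dd x .
\end{align*}
\end{definition}

The equation for $v$ forces $v>0$ a.e., so $\gamma(0)$ need not be defined. As in \cite{LT}, existence is not addressed; see \cite{BLT,DLTW,FJ} for $m=1$ and \cite{Wi} for $m>1$.

\begin{theorem}[non-decreasing $f$]\label{thm1}
Assume \eqref{hyp} and that $f$ is non-decreasing. Then every weak solution satisfies
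\begin{equation}\label{cv1}
\lim_{t\to\infty}\|v(t)-M\|_q=\lim_{t\to\infty}\int_t^{t+1}\|u(\sigma)-M\|_1\dd\sigma=0,\qquad 1\le q<\frac{2n}{(n-2)_+}.
\end{equation}
\end{theorem}

None of the growth, strict monotonicity, doubling, or positivity assumptions of \cite[Section~2]{LT} is needed here. The next result allows $f$ to be non-monotone, and appears to be new even for $m=1$.

\begin{theorem}[non-monotone $f$]\label{thm2}
Let $\phi(s)=s^m$ with $m\in(0,1]$, let $\gamma\in C((0,\infty))$ be positive and non-increasing, and assume \eqref{H}. Then every weak solution with mean $M$ satisfies \eqref{cv1}.
\end{theorem}

The last result shows that both theorems are optimal.

\begin{theorem}[stationary patterns]\label{thm3}
Assume \eqref{hyp} and let $M>0$. If \eqref{H} holds, then $(M,M)$ is the only steady state with mean $M$, in any domain. If \eqref{H} fails, $\phi$ is unbounded, and $n\ge2$, then some smooth bounded domain of $\mathbb R^n$ carries a positive, continuous, non-constant steady state with mean $M$.
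\end{theorem}

\begin{remark}
A function $f$ is non-decreasing if and only if \eqref{H} holds for all $M$. Thus, for unbounded $\phi$ and $n\ge2$, monotonicity of $f$ is equivalent to the convergence to constants of all weak solutions in all domains.
\end{remark}

\paragraph{\bf Notation}
We write $\langle z\rangle$ for the mean value of $z$, $\langle\cdot,\cdot\rangle_V$ for the pairing of $V'$ and $V$, and $S(t)$ for the Neumann heat semigroup. For $z\in V'$ with $\langle z\rangle=0$, $\cK[z]\in V$ is the solution with zero mean to $-\Delta\cK[z]=z$ with Neumann boundary conditions. If $0\le z\in L^1(\Omega)\cap V'$ and $\psi\in V$, then truncation and monotone convergence give $z\psi\in L^1(\Omega)$ and $\langle z,\psi\rangle_V=\io z\psi\dd x$. Constants $C$ may depend on the solution, but not on time.

\section{Time-independent estimates}\label{sec.tie}

Let $(u,v)$ be a weak solution, and set
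\[
\lambda:=f(M),\qquad P:=\cK[u-M],\qquad Q:=\cK[v-\langle v\rangle].
\]

\begin{lemma}\label{lem1}
We have $\langle u\rangle=M$ and $\langle v(t)\rangle-M=(\langle v^{in}\rangle-M)e^{-t}$. For $T>0$, $v$ belongs to $C([0,T];L^2(\Omega))\cap L^2(0,T;V)$, and
\begin{equation}\label{duh}
v(t)=e^{-t_1}S(t_1)v(t-t_1)+\int_0^{t_1}e^{-\sigma}S(\sigma)u(t-\sigma)\dd\sigma,\qquad 0\le t_1\le t.
\end{equation}
After modification on a null set of times, $P$ is weakly continuous in $V$, belongs to $W^{1,1}(0,T;L^1(\Omega))$, and
\begin{equation}\label{Pt}
\partial_tP=\langle F\rangle-F .
\end{equation}
Finally, there is $v_*>0$ such that $v(t)\ge v_*$ a.e.\ in $\Omega$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Take as test functions products of a function of time and a Neumann eigenfunction. This gives the mean values and \eqref{Pt}. It also shows that $v$ is the variational solution to its equation with source $u\in L^2(0,T;V')$, whence \eqref{duh}. The Neumann heat kernel has a positive lower bound on $[1/2,1]\times\overline\Omega\times\overline\Omega$, so the last claim follows from \eqref{duh} with $t_1=1$ and $\langle u\rangle=M$.
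\end{proof}

This lower bound is classical and is used in \cite{LT} for positive $v^{in}$. For $t\ge1$ it needs no such assumption.

Since $F$ is merely integrable, neither $u$ nor $v$ is an admissible multiplier in \eqref{Pt}. The next lemma overcomes this by using their non-negativity. Its first part is the duality estimate of \cite{BLT,DLTW,LT}.

\begin{lemma}\label{lem2}
For $1\le t_1<t_2$, the functions $uF$ and $vF$ are integrable on $(t_1,t_2)\times\Omega$, and
\begin{align}
\Big[\frac12\|\nabla P\|_2^2\Big]_{t_1}^{t_2}&\le-\It\!\!\io F(u-M)\dd x\dd t,\label{dual}\\
\Big[\io Pv\dd x\Big]_{t_1}^{t_2}&=-\It\!\!\io F(v-\langle v\rangle)\dd x\dd t+\It\langle\partial_tv,P\rangle_V\dd t.\label{cross}
\end{align}
\end{lemma}

\begin{proof}
For $\varepsilon\in(0,1)$, \eqref{Pt} gives
\[
\Big[\frac12\|\nabla S(\varepsilon)P\|_2^2\Big]_{t_1}^{t_2}+\It\!\!\io F\,S(2\varepsilon)u\dd x\dd t=M\It\!\!\io F\dd x\dd t .
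\]
As $0\le S(2\varepsilon)u\to u$ in $L^1$, Fatou's lemma yields $uF\in L^1$ and \eqref{dual}.

Next, let $v_\varepsilon(t):=e^{-\varepsilon}S(\varepsilon)v(t-\varepsilon)$. Then $v_\varepsilon\in H^1(t_1,t_2;C^1(\overline\Omega))$, so \eqref{cross} holds with $v_\varepsilon$ in place of $v$. Moreover, $v_\varepsilon\to v$ in $C([t_1,t_2];L^2(\Omega))$ and in $H^1(t_1,t_2;V')$. Hence all terms converge except possibly $\iint Fv_\varepsilon$, which is therefore bounded, and $vF\in L^1$ by Fatou's lemma. Since $0\le v_\varepsilon\le v$ by \eqref{duh}, dominated convergence gives \eqref{cross}.
\end{proof}

We now introduce the functionals. Let $\tau\in[0,1]$, and let $g\in C((0,\infty))$ be non-decreasing with $g(M)=0$. For $r\ge0$ and $s>0$, define
\begin{equation}\label{W}
\begin{split}
\bar s&:=M+\tau(s-M),\qquad G(s):=\int_M^sg(s')\dd s'\ge0,\\
W(r,s)&:=(r-\bar s)\big(\phi(r)\gamma(s)-\lambda\big)-g(s)(r-s).
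\end{split}
\end{equation}

\begin{definition}\label{adm}
The pair $(\tau,g)$ is admissible if:
\begin{itemize}
\item[(A1)] $W(r,s)>0$ for $r\neq s$, and $\liminf_{r\to\infty}\inf_{s\in I}W(r,s)/r>0$ for every compact $I\subset(0,\infty)$;
\item[(A2)] there is $C$ such that $g(s)\le C(1+f(s))$ and $\phi(r)\gamma(s)\le C(1+W(r,s))$ for $s\ge3M$ and $r\le2M$.
\end{itemize}
\end{definition}

In the rest of this section $(\tau,g)$ is admissible. Then $W\ge0$ by continuity. We set $\cD:=\io W(u,v)\dd x$ and
\[
\cL:=\frac{1-\tau}2\|\nabla P\|_2^2+\frac\tau2\|\nabla(P-Q)\|_2^2+\frac\tau2\|v-\langle v\rangle\|_2^2+\io G(v)\dd x .
\]
By (A2) and the assumption on $\Psi(v)$, $\cL(t)$ is finite for a.e.\ $t\ge1$. Since $\|\nabla Q\|_2\le C\|v-\langle v\rangle\|_2$, we have
\begin{equation}\label{PL}
\|\nabla P\|_2^2\le C\cL .
\end{equation}

\begin{proposition}\label{prop1}
If $1\le t_1<t_2$ and $\cL(t_1)<\infty$, then
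\begin{equation}\label{lia}
\cL(t_2)+\It\cD\dd t\le\cL(t_1)+\tau\It(M-\langle v\rangle)\io(F-\lambda)\dd x\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The quadratic part $\cL_0$ of $\cL$ equals $\frac12\|\nabla P\|_2^2+\tau Y$, where
\[
Y:=-\io Pv\dd x+\frac12\|\nabla Q\|_2^2+\frac12\|v-\langle v\rangle\|_2^2 .
\]
The equation for $v$ gives $P-Q-(v-\langle v\rangle)=\partial_tQ$. Hence, by \eqref{cross},
\[
[Y]_{t_1}^{t_2}=\It\!\!\io F(v-\langle v\rangle)\dd x\dd t-\It\langle\partial_tv,\partial_tQ\rangle_V\dd t,
\]
and $\langle\partial_tv,\partial_tQ\rangle_V=\|\nabla\partial_tQ\|_2^2\ge0$. The function
\[
u-M-\tau(v-\langle v\rangle)=u-\bar v-\tau(M-\langle v\rangle)
\]
has zero mean. Setting $\Lambda:=(u-\bar v)(F-\lambda)$, which is integrable by Lemma~\ref{lem2}, we thus infer from \eqref{dual} that
\begin{equation}\label{L0}
[\cL_0]_{t_1}^{t_2}\le-\It\!\!\io\Lambda\dd x\dd t+\tau\It(M-\langle v\rangle)\io(F-\lambda)\dd x\dd t.
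\end{equation}

Next, let $g_j:=\min\{g,j\}$ and $G_j(s):=\int_M^sg_j$. On $[v_*,\infty)$, $g_j$ is a uniform limit of bounded non-decreasing Lipschitz functions. Using these as multipliers in the equation for $v$ and dropping the gradient term, we find
\[
\Big[\io G_j(v)\dd x\Big]_{t_1}^{t_2}\le\It\!\!\io g_j(v)(u-v)\dd x\dd t .
\]
Since $W\ge0$, we have $g_j(v)(u-v)\le(g(v)(u-v))_+\le\Lambda_+$. Monotone convergence on the left and Fatou's lemma on the right give the same inequality for $(G,g)$. Adding it to \eqref{L0} proves \eqref{lia}.
\end{proof}

\begin{proposition}\label{prop2}
There is $t_0\ge1$ such that
\begin{align}
&\sup_{t\ge t_0}\Big\{\cL(t)+\int_t^{t+1}\|F\|_1\dd\sigma\Big\}+\int_{t_0}^\infty\cD\dd t<\infty,\label{b1}\\
&\cL(t_2)\le\cL(t_1)+Ce^{-t_1},\qquad t_0\le t_1\le t_2.\label{b2}
\end{align}
Moreover, for each $\beta\in(0,1)$,
\begin{equation}\label{b3}
\sup_{t\ge1}\Big\{\|u(t)\|_{V'}+\|v(t)\|_{H^\beta}+\int_t^{t+1}\|v\|_V^2\dd\sigma\Big\}<\infty .
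\end{equation}
\end{proposition}

\begin{proof}
Pointwise, $MF\le(u-M)F+2MF\mathbf 1_{\{u<2M\}}$. Also, $F\mathbf 1_{\{u<2M\}}\le C(1+W(u,v))$ for $t\ge1$, by (A2) and $v\ge v_*$. Together with \eqref{dual} and \eqref{PL}, this gives
\begin{equation}\label{Fb}
\It\|F\|_1\dd t\le C\Big(1+\cL(t_1)+\It\cD\dd t\Big),\qquad 1\le t_1\le t_2\le t_1+1 .
\end{equation}
The integral of $\cD$ is finite by \eqref{lia} when $\cL(t_1)<\infty$. We insert \eqref{Fb} in \eqref{lia}, use $|M-\langle v\rangle|\le Ce^{-t}$, and choose $t_0$ large with $\cL(t_0)<\infty$. Then
\[
1+\cL(t_2)+\frac12\It\cD\dd t\le(1+Ce^{-t_1})(1+\cL(t_1)),\qquad t_0\le t_1\le t_2\le t_1+1 .
\]
Iterating and using \eqref{Fb} once more, we obtain \eqref{b1} and \eqref{b2}.

By \eqref{PL}, $u\in L^\infty(0,\infty;V')$. The bounds on $v$ follow from $\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+\|v\|_V^2\le\|u\|_{V'}^2$, from \eqref{duh}, and from the smoothing estimate $\|S(\sigma)\|_{V'\to H^\beta}\le C\sigma^{-(1+\beta)/2}$ for $\sigma\le1$.
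\end{proof}

\section{Large time behaviour}\label{sec.ltb}

\begin{proposition}\label{prop3}
If an admissible pair exists, then every weak solution with mean $M$ satisfies \eqref{cv1}.
\end{proposition}

\begin{proof}
Let $K>v_*$, $\varepsilon>0$, and $t\ge t_0$. By \eqref{b3},
\[
\int_t^{t+1}\!\!\int_{\{v>K\}}(u+v)\dd x\dd\sigma\le\frac1K\int_t^{t+1}\big(\|u\|_{V'}\|v\|_V+\|v\|_2^2\big)\dd\sigma\le\frac CK .
\]
By (A1) and compactness, $|r-s|\le\varepsilon+C_{K,\varepsilon}W(r,s)$ for $r\ge0$ and $s\in[v_*,K]$. Hence
\[
\int_t^{t+1}\|u-v\|_1\dd\sigma\le\frac CK+\varepsilon|\Omega|+C_{K,\varepsilon}\int_t^{t+1}\cD\dd\sigma,
\]
and the left-hand side tends to zero as $t\to\infty$ by \eqref{b1}.

We now view $u-v$ as a source term in the heat equation. If $\mu_1$ is the first positive Neumann eigenvalue and $0<T<t$, then
\[
\|v(t)-\langle v(t-T)\rangle\|_1\le Ce^{-\mu_1T}+\int_{t-T}^t\|u-v\|_1\dd\sigma .
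\]
Letting $t\to\infty$ and then $T\to\infty$ shows that $v(t)\to M$ in $L^1(\Omega)$. The $H^\beta$-bounds in \eqref{b3} and the Sobolev embedding complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\tau=1$ and $g=f-\lambda$. Then $W(r,s)=\gamma(s)(\phi(r)-\phi(s))(r-s)$, which satisfies (A1). For $r\le2M$ and $s\ge3M$, we have $W(r,s)\ge M(\phi(3M)-\phi(2M))\gamma(s)$, and (A2) follows. Proposition~\ref{prop3} applies.
\end{proof}

Now let $\phi(s)=s^m$ and let $\gamma$ be non-increasing. The growth condition in (A1) and the second bound in (A2) are then automatic. To study the sign of $W$, we write
\begin{equation}\label{red}
\frac{W(r,s)}{\lambda s}=(y-\xi)(\theta y^m-1)-\frac{g(s)}\lambda(y-1),\qquad y:=\frac rs,\quad\xi:=\frac{\bar s}s,\quad\theta:=\frac{f(s)}\lambda,
\end{equation}
and introduce
\[
\omega_\theta(y,\xi):=(y-\xi)(\theta y^m-1)+m(\xi-1)(y-1).
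\]

\begin{lemma}\label{lem3}
Let $y\ge0$, $y\ne1$, and $\xi>0$.
\begin{itemize}
\item[(a)] If $m\le1$ or $\xi\le1+1/m$, then $\omega_1(y,\xi)>0$.
\item[(b)] Let $\theta$ lie between $1$ and $\xi^{-m}$. If $m\le1$, or if $y<1$ and $\xi\le1$, then $\omega_\theta(y,\xi)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both $\omega_1$ and $\partial_y\omega_1$ vanish at $y=1$, and
\[
\partial_y^2\omega_1=my^{m-2}\big((m+1)y+(1-m)\xi\big).
\]
This settles the case $m\le1$. In general, $\omega_1$ is affine in $\xi$, and by Young's inequality
\[
\omega_1(y,0)=y^{m+1}-(m+1)y+m>0,\qquad \omega_1\Big(y,1+\frac1m\Big)=y^{m+1}-\frac{m+1}my^m+\frac1m>0 .
\]

(b) As $\omega_\theta$ is affine in $\theta$, it suffices by (a) to consider $\theta=\xi^{-m}$, for which
\[
\omega_\theta=(y-\xi)\big((y/\xi)^m-1\big)+m(\xi-1)(y-1).
\]
If $(\xi-1)(y-1)\ge0$, both terms are non-negative and they do not both vanish. It remains to treat $m\le1$ with $1$ strictly between $y$ and $\xi$. If $y<1<\xi$, then $\xi-y>\xi-1$ and $1-(y/\xi)^m\ge m(1-y/\xi)\ge m(1-y)$. If $\xi<1<y$, then $y-\xi>y-1$ and $(y/\xi)^m-1\ge m\ln(y/\xi)\ge m(1-\xi)$. In both cases $\omega_\theta>0$.
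\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take
\[
\tau=0,\qquad g(s)=m\lambda\Big(1-\frac Ms\Big).
\]
Then $g$ is increasing and bounded from above, $\xi=M/s$, and $W=\lambda s\,\omega_\theta(y,\xi)$. Since $\theta\xi^m=\gamma(s)/\gamma(M)$, condition \eqref{H} and the monotonicity of $\gamma$ place $\theta$ between $1$ and $\xi^{-m}$. By Lemma~\ref{lem3}(b) the pair is admissible, and Proposition~\ref{prop3} applies.
\end{proof}

\section{Stationary patterns}\label{sec.ss}

A steady state with mean $M$ satisfies, for some constant $\nu$,
\begin{equation}\label{ss}
\phi(u)\gamma(v)=\nu,\qquad-\Delta v=u-v,\qquad\nabla v\cdot\mathbf n=0,\qquad\langle u\rangle=\langle v\rangle=M .
\end{equation}
We construct patterns in dumbbell domains, an idea that goes back to Matano \cite{Ma}. To prescribe the mean, we let a fixed point argument select the size of the domain.

\begin{proof}[Proof of Theorem~\ref{thm3}]
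Assume first \eqref{H}. If $\nu\ge\lambda$, then $\nu\ge f(v)$, and so $u\ge v$, on $\{v<M\}$. Multiplying the equation for $v$ by $(M-v)_+$ shows that $(M-v)_+$ is constant. As $\langle v\rangle=M$, we get $v=M$ and then $u=M$. If $\nu\le\lambda$, we use $(v-M)_+$ instead.

Assume now that \eqref{H} fails, $\phi$ is unbounded, and $n\ge2$. By continuity, there are $s_1<M<s_2$ with $f(s_1)>f(s_2)$. Write $M=\vartheta_1s_1+\vartheta_2s_2$ with $\vartheta_1+\vartheta_2=1$. Set $U_\nu(s):=\phi^{-1}(\nu/\gamma(s))$, which increases from $0$ to $\infty$ with $\nu$, and define $\nu_0$ by $\sum_i\vartheta_iU_{\nu_0}(s_i)=M$. This sum is smaller than $M$ for $\nu=f(s_2)$, so $\nu_0>f(s_2)$ and
\begin{equation}\label{gap}
U_{\nu_0}(s_2)>s_2 .
\end{equation}

\emph{Step 1: the domain.} Write $x=(x_1,x')$. For large $L$, take a smooth bounded convex domain which coincides with $\{|x'|<1\}$ for $|x_1|<3$, and whose parts $D_1$ in $\{x_1<-2\}$ and $D_2$ in $\{x_1>2\}$ have volumes $\vartheta_1L$ and $\vartheta_2L$. For $\rho\in(0,1)$, let $\Omega$ be obtained by replacing its part in $\{|x_1|<1\}$ with $\{|x'|<h(x_1)\}$. Here $h$ is smooth, even, non-decreasing in $|x_1|$, equal to $\rho$ for $|x_1|\le1/2$, and equal to $1$ for $|x_1|\ge1$. The volume of $N:=\Omega\cap\{|x_1|<2\}$ is at most some $N_0=N_0(n)$.

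For small $\varepsilon>0$, consider the closed convex set
\[
\mathcal C:=\{v\in C(\overline\Omega):\ \langle v\rangle=M,\ s_1-\varepsilon\le v\le s_2+\varepsilon,\ |v-s_i|\le\varepsilon\text{ on }D_i,\ i=1,2\}.
\]
It is non-empty for large $L$, and its elements are positive and non-constant. For $v\in\mathcal C$, define $\nu(v)$ by $\langle U_{\nu(v)}(v)\rangle=M$. It depends continuously on $v$ and tends to $\nu_0$ as $\varepsilon\to0$ and $L\to\infty$, uniformly in $v$ and $\rho$. Let $\zeta:=U_{\nu(v)}(v)-v$. By \eqref{gap}, we can fix $\varepsilon$ and find $z,Z>0$ such that, for all large $L$, all $\rho$, and all $v\in\mathcal C$,
\[
\langle\zeta\rangle=0,\qquad|\zeta|\le Z\text{ in }\Omega,\qquad\zeta\ge z\text{ in }D_2,\qquad z\vartheta_2L\ge2ZN_0 .
\]

\emph{Step 2: the shape of $\cK[\zeta]$.} Let $J>0$ be the oscillation of $\cK[\zeta]$ on $\Omega$, and let $w:=\cK[\zeta]/J$. Below, $o(1)$ refers to $\rho\to0$ with $L$ fixed, uniformly in $v\in\mathcal C$. Testing the equation for $\cK[\zeta]$ with $\chi:=\min\{1,(x_1+1/2)_+\}$ gives
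\[
ZN_0\le\io\zeta\chi\dd x=J\int_{\{|x'|<\rho\}}\big(w(\tfrac12,x')-w(-\tfrac12,x')\big)\dd x'\le C\rho^{n-1}J .
\]
Thus $1/J=o(1)$. Consequently $\|\Delta w\|_\infty\le Z/J=o(1)$ and
\begin{equation}\label{pos}
\|\nabla w\|_2^2=\frac1J\io\zeta w\dd x=o(1).
\end{equation}
The sets $\Omega\cap\{\pm x_1>1\}$ do not depend on $\rho$. The Poincar\'e inequality on these sets and the local $L^\infty$-estimate for the Neumann problem provide numbers $a_1,a_2$ such that $w=a_i+o(1)$ uniformly on $D_i$.

The functions $\pm w+Zx_1^2/(2J)$ are subharmonic in $N$. Their normal derivatives on $\partial N\cap\partial\Omega$ are non-positive, because $x_1h'(x_1)\ge0$. By the maximum principle,
\[
\min\{a_1,a_2\}-o(1)\le w\le\max\{a_1,a_2\}+o(1)\quad\text{in }\Omega,
\]
so $|a_2-a_1|=1+o(1)$. By \eqref{pos},
\[
0\le\io\zeta(w-a_1)\dd x\le(a_2-a_1)\int_{D_2}\zeta\dd x+ZN_0+o(1).
\]
Since $\int_{D_2}\zeta\dd x\ge2ZN_0$, we conclude that $a_2-a_1=1+o(1)$. As $\langle w\rangle=0$ and $|w|\le1$, it follows that
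\[
|a_1+\vartheta_2|+|a_2-\vartheta_1|\le\frac{2N_0}L+o(1).
\]

\emph{Step 3: the fixed point.} Set $\mathcal Tv:=M+(s_2-s_1)w$. Note that $M-\vartheta_2(s_2-s_1)=s_1$ and $M+\vartheta_1(s_2-s_1)=s_2$. By Step~2, $\mathcal T$ maps $\mathcal C$ into itself if we take $L$ large and then $\rho$ small. It is continuous and compact by elliptic regularity and the lower bound on $J$. Schauder's theorem gives $v\in\mathcal C$ with
\[
-\Delta v=\kappa\big(U_{\nu(v)}(v)-v\big),\qquad\nabla v\cdot\mathbf n=0,\qquad\kappa:=\frac{s_2-s_1}J>0 .
\]
Then $\tilde v(x):=v(x/\sqrt\kappa)$ and $\tilde u:=U_{\nu(v)}(\tilde v)$ solve \eqref{ss} in $\sqrt\kappa\,\Omega$.
\end{proof}

\section{Application to $\phi$ and $\gamma$ given by \eqref{ck}}\label{sec.app}

Here $f'(s)$ has the sign of the convex function $am(s+s_0)^{k+1}+b(m-k)s+bms_0$. If $E\neq\emptyset$, then $k>m$. In that case $f(\infty)=0$ when $a=0$ and $f(0^+)=\infty$ when $s_0=0$, so \eqref{H} fails for every $M$ if $as_0=0$. If $as_0>0$, then $f$ increases from $0$ on $(0,s_-)$, decreases on $E=(s_-,s_+)$, and increases to $\infty$ on $(s_+,\infty)$. This justifies the description of \eqref{H} in the introduction.

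\begin{lemma}\label{lem4}
Under the assumptions of Theorem~\ref{thm0}(a), an admissible pair exists.
\end{lemma}

\begin{proof}
In view of Section~\ref{sec.ltb}, only (ii) and (iii) with $m>1$ remain. We use the notation \eqref{red} and set
\[
g^\sharp(s):=f(s)\big(1+m(1-\xi)\big)-\lambda .
\]
Let $W^\sharp$ be the function \eqref{W} built from $g^\sharp$. A direct computation, \eqref{H}, and Lemma~\ref{lem3}(a) give
\begin{equation}\label{sharp}
\frac{W^\sharp(r,s)}{\lambda s}=\theta\,\omega_1(y,\xi)+(1-\xi)(\theta-1)>0\qquad\text{if }y\ne1\text{ and }\xi\le1+\frac1m .
\end{equation}
Both functions $g$ defined below are continuous, vanish at $M$, and satisfy $g\le Cf$. So only their monotonicity and the sign of $W$ need to be checked.

\emph{Case (ii).} Let $\Gamma:=\gamma^{-1/m}$, so that $f=(s/\Gamma)^m$ and $\Gamma-s\Gamma'$ has the sign of $f'$. Choose $\tau:=M\Gamma'(M)/\Gamma(M)\in(0,1)$. We claim that
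\begin{equation}\label{tan}
\Gamma(s)\ge T_M(s):=\Gamma(M)+\Gamma'(M)(s-M),\qquad s\in[0,s_+].
\end{equation}
Indeed, $\Gamma''$ has the sign of the decreasing function
\[
s\mapsto\frac{k(m+1)}m\,\frac b{b+a(s+s_0)^k}-(k+1).
\]
By Rolle's theorem applied to $\Gamma-s\Gamma'$, it vanishes at some $\hat s\in(s_-,s_+)$. Thus $\Gamma$ is convex on $[0,\hat s]$ and concave on $[\hat s,\infty)$, and \eqref{tan} holds on $[0,\hat s]$. Moreover, $\partial_MT_M(s_+)=\Gamma''(M)(s_+-M)\ge0$ for $M\le M_-$. Using $f'(M_-)>0$ and $f(M_-)=f(s_+)$, we get
\[
T_M(s_+)\le T_{M_-}(s_+)\le\frac{\Gamma(M_-)}{M_-}s_+=\Gamma(s_+).
\]
Concavity on $[\hat s,s_+]$ now proves \eqref{tan}. Since $\bar s=MT_M(s)/\Gamma(M)$, \eqref{tan} means that
\begin{equation}\label{tan2}
\theta\le\xi^{-m}\qquad\text{for }s\in(0,s_+].
\end{equation}

With $f_*(s):=\inf_{[s,\infty)}f$, define
\[
g(s):=\begin{cases}f(s)-\lambda,&s\le M,\\ f_*(s)\big(1+m(1-\xi)\big)-\lambda,&s\ge M.\end{cases}
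\]
It is non-decreasing because $M<s_-$ and $1-\xi=(1-\tau)(1-M/s)$. Let $y\ne1$. For $s<M$ we have $\xi>1>\theta$ and
\[
\frac W{\lambda s}=\theta(y-1)(y^m-1)+(\xi-1)(1-\theta y^m)=(y-\xi)(\theta y^m-1)+(1-\theta)(y-1).
\]
The first expression is positive if $\theta y^m\le1$. Otherwise $y>\xi$ by \eqref{tan2}, and the second is positive.

For $s\ge M$ we have $\xi\le1\le\theta$ and $m\lambda(1-\xi)\le g\le g^\sharp$, with $g=g^\sharp$ for $s\ge s_+$. If $y>1$ or $s\ge s_+$, then $W\ge W^\sharp>0$ by \eqref{sharp}. If $y<1$ and $s<s_+$, then $W\ge\lambda s\,\omega_\theta(y,\xi)>0$ by \eqref{tan2} and Lemma~\ref{lem3}(b).

\emph{Case (iii).} The function $-\gamma'/\gamma$ is decreasing and equals $m/s_-$ at $s_-$. Hence $\gamma(0)\ge e^m\gamma(s_-)\ge e^m\gamma(M)$, and the assumption $f(M)\ge\gamma(0)c^m$ implies $M\ge ec$. We may thus choose
\[
\tau:=1-\frac c{m(M-c)}\in(0,1),\qquad g(s):=\frac M{M-c}f(s)\Big(1-\frac cs\Big)_+-\lambda .
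\]
By \eqref{c}, $s(s-c)f'(s)+cf(s)\ge0$ for $s\ge c$, so $g$ is non-decreasing. For $s\ge c$ we have $\xi\le1+1/m$ and $g=g^\sharp$, so \eqref{sharp} applies. For $s<c$ we have $g=-\lambda$, $\bar s\le(1+1/m)c$, and $\bar s-s>c/m$. Minimizing over $r$, we find
\begin{align*}
W(r,s)&=\gamma(s)r^m(r-\bar s)+\lambda(\bar s-s)\\
&\ge-\gamma(0)\frac{m^m\,\bar s^{\,m+1}}{(m+1)^{m+1}}+\lambda(\bar s-s)>\frac cm\big(\lambda-\gamma(0)c^m\big)\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0}]
Part (b) follows from Theorem~\ref{thm3}. In (a), Lemma~\ref{lem4} and Proposition~\ref{prop3} give \eqref{cv1}, and it remains to strengthen the topologies.

Put $\ell:=m+1-k_*$. Then $\ell\ge1$, since $m\ge k$ when $a=0$ and $E=\emptyset$. On $[v_*,\infty)$, $\gamma(s)$ is comparable to $s^{-k_*}$, $f(s)$ is comparable to $s^{\ell-1}$, and $|g|+\lambda\le Cf$. For $r\ge Ks$ we have $\phi(r)\gamma(s)\ge K^mf(s)$. So we can fix $K\ge1$ such that $W(r,s)\ge r\phi(r)\gamma(s)/4$ whenever $s\ge v_*$ and $r\ge Ks$. Setting $\zeta:=u\mathbf 1_{\{u>Kv\}}$, we obtain
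\begin{equation}\label{zeta}
\zeta+\zeta^\ell+\zeta^{m+1}v^{-k_*}\le CW(u,v),\qquad t\ge1 .
\end{equation}

\emph{Step 1: convergence of $v$.} If $q=2$, it is contained in \eqref{cv1}. Let $q=\ell>2$. Since $\partial_tv-\Delta v-Kv\le\zeta$,
\[
v(t)\le e^K\Big(S(1)v(t-1)+\int_0^1S(\sigma)\zeta(t-\sigma)\dd\sigma\Big).
\]
Choose $q_1>q$ with $n(1/q-1/q_1)<1$. Then $\|S(\sigma)\|_{L^q\to L^{q_1}}$ is square integrable on $(0,1)$. By \eqref{b1} and \eqref{zeta}, $v(t)$ is bounded in $L^{q_1}(\Omega)$ for large $t$, so $v(t)\to M$ in $L^q(\Omega)$. In both cases $G(s)\le Cs^\ell$ on $[v_*,\infty)$ and $\ell\le q$, so that $\io G(v(t))\dd x\to0$.

\emph{Step 2: convergence of $u$ in $L^p$.} By H\"older's inequality and \eqref{zeta},
\[
\io\zeta^p\dd x\le\Big(\io\zeta^{m+1}v^{-k_*}\dd x\Big)^{\frac p{m+1}}\Big(\io v^q\dd x\Big)^{1-\frac p{m+1}}\le C\cD^{\frac p{m+1}}
\]
for large $t$. Thus $\int_t^{t+1}\|\zeta\|_p^p\dd\sigma\to0$. Since $u\le Kv+\zeta$ and $p\le q$, the time translates of $u^p$ are uniformly integrable on $(0,1)\times\Omega$ as $t\to\infty$. Vitali's theorem and \eqref{cv1} give $\int_t^{t+1}\|u-M\|_p^p\dd\sigma\to0$.

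\emph{Step 3: convergence of $u$ in $V'$.} For $\varepsilon>0$,
\[
\|P\|_2\le\|P-S(\varepsilon)P\|_2+\|S(\varepsilon)P\|_2\le\sqrt\varepsilon\|\nabla P\|_2+C_\varepsilon\|u-M\|_1,
\]
so $\int_t^{t+1}\|P\|_2\dd\sigma\to0$. Next, as in the comparison method of \cite{FJ}, we use the sign of $F$. By \eqref{Pt} and \eqref{b1},
\[
P(t)\le P(t_0)+Ct\le(P(t_0)-t)_++(1+C)t,\qquad t\ge t_0 .
\]
Splitting $\Omega$ into $\{u\le Kv\}$ and $\{u>Kv\}$ and using \eqref{b3} and \eqref{zeta}, we get, for a.e.\ $t\ge t_0$,
\[
\|\nabla P(t)\|_2^2=\io(uP)(t)\dd x\le C\|P(t)\|_2+C\|(P(t_0)-t)_+\|_V+Ct\,\cD(t).
\]
The middle term tends to zero. Since $\cD$ is integrable, $\int_j^{j+1}t\,\cD(t)\dd t\to0$ along a sequence of integers $j\to\infty$. Hence $\liminf_{t\to\infty}\|\nabla P(t)\|_2=0$ and, by Step~1, $\liminf_{t\to\infty}\cL(t)=0$. Now \eqref{b2} gives $\cL(t)\to0$, and \eqref{PL} completes the proof.
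\end{proof}

We close with the case left open, namely $m>1$, $M\ge M_+$, and $f(M)<\gamma(0)c^m$. According to \cite[Section~5]{LT}, for $k>m$ and $s_0>0$ the set $E$ is empty exactly when
\[
a\ge a_*:=\frac b{ms_0^k}\Big(\frac{k-m}{k+1}\Big)^{k+1}.
\]
As $a$ increases to $a_*$, $E$ shrinks to the point $(m+1)s_0/(k-m)$, so $c\to0$ while $f(M_+)$ stays away from zero. The open range is therefore empty for $a$ close to $a_*$, and Theorem~\ref{thm0} is then sharp for all masses. In general, Theorem~\ref{thm3} rules out stationary patterns in this range, but we have not excluded persistent oscillations.

\end{document}
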